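\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dst}{\mathbb{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\fnc}{\mathcal{E}}
\newcommand{\hess}{\mathcal{H}}
\newcommand{\act}{\mathfrak{A}}
\newcommand{\sgrp}{\mathfrak{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp contraction estimates in diffusive transport]{Sharp contraction estimates in diffusive transport: graphs and the continuum limit}
\author{Claude}
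\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Matthes, Rott and Schlichting proved that the quadratic porous medium equation on a one-dimensional lattice contracts the diffusive transport distance. We show that $\partial_t\rho=\Delta P(\rho)$ contracts the $L^p$-version of this distance if and only if $0\le rP''(r)\le4(p-1)P'(r)$. For $P(r)=r^m$ and $p=2$, this is the range $1\le m\le5$. The condition is sufficient on weighted graphs and on $\R^d$. When it fails, there is no exponential bound on $\R^d$, and none that is uniform in the mesh width on lattices. For linear diffusion on graphs, we compute the exact Lipschitz constant of the flow at every time. For diffusion with a convolution kernel, we bound the optimal rate from both sides. Finally, the measures on $\R$ at finite distance from a Dirac mass are identified.
\end{abstract}

\maketitle

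\section{Introduction}
\subsection{Motivation and outline}
Nonlinear diffusion equations
\begin{equation}\label{eq:pde}
 \partial_t\rho=\Delta P(\rho)
\end{equation}
are contractive in the $L^2$-Wasserstein metric precisely when $P$ satisfies McCann's condition \cite{McCann,OW,BC}. This property need not survive spatial discretization. For the discrete Wasserstein-type structure of \cite{EM}, it is lost already for $P(r)=r^2$.

Matthes, Rott and Schlichting \cite{MRS} found that the diffusive transport distance behaves better. Their main theorem gives mesh-uniform semi-contractivity on $\delta\Z$ for three flows: linear diffusion with a regular coefficient, diffusion with a regular convolution kernel, and \eqref{eq:pde} with $P(r)=r^2$. The distance originates in work on the DLSS equation \cite{MRSS}. It is a signed version of the martingale transport cost of \cite{HT}, and a related structure is used in econophysics \cite{Cohen}. The approximation of its geodesics and minimizing movements is studied in \cite{BBV}. We know of no contraction estimates for it beyond those of \cite{MRS}.

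This paper improves all three parts of that theorem. The principal result replaces the single nonlinearity $r^2$ by a necessary and sufficient condition on $P$. This condition is the counterpart of McCann's, but it does not depend on the dimension, and nothing is lost in passing from $\R^d$ to a graph.

\subsection{A scale of diffusive metrics}
Fix $1<p<\infty$. For probability measures on $\R^d$, let
\begin{equation}\label{eq:dst}
 \dst_p(\mu^0,\mu^1)^p=\inf_{(\mu,w)}\left\{\int_0^1\!\!\int|w^s|^p\dd\mu^s\dd s\ \middle|\ \partial_s\mu^s=\Delta(w^s\mu^s)\right\}\in[0,\infty],
\end{equation}
where $w^s$ is scalar and of arbitrary sign. The distance of \cite{MRS} is the case $d=1$, $p=2$. It is conjectured in \cite[Section 2.1]{MRS} to be finite between all centered measures with finite second moment. This is not so: the fourth moment is the relevant one.

\begin{proposition}\label{prp:finite}
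Let $d=1$, and let $\mu^*$ be the Dirac mass at the origin. Then $\dst_p(\mu^*,\mu)<\infty$ if and only if $\mathbf m:=\int|x|^{2p}\dd\mu$ is finite and $\mu$ is centered. In that case,
\[
 \frac{\mathbf m^{1/p}}{4p-2}\le\dst_p(\mu^*,\mu)\le\frac{2p+1}4\,\mathbf m^{1/p}.
\]
\end{proposition}

The sufficient criteria in \cite{MRS} ask for Gaussian tails or, following \cite[Proposition 5.1]{HT}, for convex order and a moment of order strictly above four.

\subsection{Contractive nonlinear diffusion}
For a semigroup $\sgrp$, let $\Lip_p(\sgrp^t)$ be the least $C\in[0,\infty]$ such that $\dst_p(\sgrp^t\rho,\sgrp^t\eta)\le C\,\dst_p(\rho,\eta)$ for all $\rho,\eta$ at finite distance. The \emph{optimal rate} is
\[
 \gamma_p:=\inf\big\{\gamma\in\R\ \big|\ \Lip_p(\sgrp^t)\le e^{\gamma t}\text{ for all }t\ge0\big\}.
\]
We call $\sgrp$ \emph{contractive} if $\gamma_p\le0$, and \emph{semi-contractive} if $\gamma_p<\infty$. Throughout, we assume that
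\[
 P\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad P(0)=0,\qquad P'\ge0 .
\]

\begin{theorem}\label{thm:continuum}
Consider the flow \eqref{eq:pde} on bounded probability densities on $\R^d$, $d\ge1$. It is contractive in $\dst_p$ if
\begin{equation}\label{eq:cond}
 0\le rP''(r)\le4(p-1)P'(r)\qquad\text{for all }r>0 .
\end{equation}
If \eqref{eq:cond} fails, then it is not semi-contractive. In particular, the porous medium equation of exponent $m\ge1$ is contractive if and only if $m\le4p-3$.
\end{theorem}

The case $d=1$, $p=m=2$ is stated as a formal result in \cite{MRS}. Two results of a similar kind are known for other distances: the contraction family of \cite{CJM}, which is of Hellinger type and concerns $0<m<2$, and the recent determination \cite{HL} of all $p$ for which the porous medium equation contracts the $L^p$-Wasserstein metric.

\subsection{Spatial discretization}
By a \emph{graph} we mean a countable set $X$ with weights $\pi_x$ and rates $Q_{xy}\ge0$ such that
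\[
 \inf_x\pi_x>0,\qquad \pi_xQ_{xy}=\pi_yQ_{yx},\qquad \bar Q:=\sup_x\sum_yQ_{xy}<\infty,
\]
and such that each $x$ has finitely many neighbors, i.e., sites $y$ with $Q_{xy}>0$. We write
\[
 \av f=\sum_x\pi_xf_x,\qquad (Lf)_x=\sum_yQ_{xy}(f_y-f_x),\qquad \Prob=\{\rho\ge0\mid\av\rho=1\}.
\]
The main example is $\delta\Z^d$, with $\pi_x=\delta^d$ and $Q_{xy}=\delta^{-2}$ for nearest neighbors. There we also use the convolution $(f\ast g)_x=\delta^d\sum_yf_{x-y}g_y$. The distance on $\Prob$ is
\begin{equation}\label{eq:ddst}
 \dst_p(\rho^0,\rho^1)^p=\inf_{(\rho,\omega)}\left\{\int_0^1\av*{\frac{|\omega^s|^p}{(\rho^s)^{p-1}}}\dd s\ \middle|\ \partial_s\rho^s=L\omega^s\right\},
\end{equation}
see Section \ref{sct:curves}. For bounded and positive functions $A$ and $K$, we study the flows
\begin{align}
 \dot\rho&=L(A\rho),\label{eq:lin}\\
 \dot\rho&=L(\rho\,K\ast\rho),\label{eq:conv}\\
 \dot\rho&=LP(\rho).\label{eq:nonlin}
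\end{align}
For a positive function $f$, put $\Gamma_p(f):=\sup_X L(f^p)/f^{p-1}$. The following is the main result.

\begin{theorem}\label{thm:main}
The flows \eqref{eq:lin}--\eqref{eq:nonlin} have these properties.
\begin{enumerate}
\item\label{it:lin} Let $X$ be an infinite connected graph, and let $T^t$ be the Markov semigroup with generator $f\mapsto A\,Lf$. Then the flow \eqref{eq:lin} satisfies
\[
 \Lip_p(\sgrp^t)=\sup_X\frac{\big(T^t(A^p)\big)^{1/p}}{A}\quad\text{for all }t\ge0 .
\]
Consequently, $\gamma_p=\frac1p\Gamma_p(A)$, and $\Lip_p(\sgrp^t)\le\sup A/\inf A$ for all $t\ge0$.
\item\label{it:conv} On $\delta\Z^d$, the flow \eqref{eq:conv} satisfies
\[
 \frac1p\sup_{|z|_1\ge3\delta}\frac{L(K^p)_z}{K_z^{p-1}}\le\gamma_p\le\frac1p\Gamma_p(K)+\|LK\|_\infty .
\]
If $p=2$ and $K$ is positive definite, then the term $\|LK\|_\infty$ can be omitted.
\item\label{it:nonlin} If \eqref{eq:cond} holds, then the flow \eqref{eq:nonlin} is contractive on every graph. If \eqref{eq:cond} fails, then for each $d\ge1$ there is a $c_0>0$ such that $\gamma_p\ge c_0\delta^{-2}$ on $\delta\Z^d$ for all small $\delta$.
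\end{enumerate}
\end{theorem}

In \cite{MRS}, one has $X=\delta\Z$ and $p=2$, and the equations are the gradient flows of
\begin{equation}\label{eq:energies}
 \fnc(\rho)=-\av{V\rho}\quad\text{with }A=LV,\qquad\text{or}\qquad
 \fnc(\rho)=-\tfrac12\av{\rho\,W\ast\rho}\quad\text{with $W$ even, }K=LW .
\end{equation}
The choice $W=|x|/2$ gives \eqref{eq:nonlin} with $P(r)=r^2$. Contractivity is understood there as an evolution variational inequality. Our rates hold in that sense as well.

\begin{corollary}\label{cor:evi}
Consider one of these three gradient flows, and let $\gamma\ge\gamma_2$ be real. If $\rho,\eta\in\Prob$ have finite second moments and $\dst_2(\rho,\eta)<\infty$, then
\[
 \limsup_{t\downarrow0}\frac{\dst_2(\sgrp^t\rho,\eta)^2-\dst_2(\rho,\eta)^2}{2t}-\frac\gamma2\,\dst_2(\rho,\eta)^2\le\fnc(\eta)-\fnc(\rho).
\]
\end{corollary}

We compare with \cite[Theorem 3]{MRS}. The rates given there for \eqref{eq:lin} and \eqref{eq:conv} are $\Gamma_2(A)$ and $\Gamma_2(K)+2\|LK\|_\infty$, which is twice our upper bounds. This factor could also be gained from the calculation in \cite{MRS}. What is new in parts \eqref{it:lin} and \eqref{it:conv} is the formula for finite times, the lower bounds, and the positive definite case. For instance, if $A$ has a jump of fixed height, then $\Gamma_2(A)$ is of order $\delta^{-2}$, yet the Lipschitz constant is bounded uniformly in $\delta$ and $t$. For the Gaussian $K=e^{-|x|^2}$ and small $\delta$, the function $L(K^2)$ is negative near the origin and positive far from it, so part \eqref{it:conv} gives the exact value $\gamma_2=\frac12\Gamma_2(K)$. For $p=2$, part \eqref{it:nonlin} enlarges the exponent $m=2$ to the interval $1\le m\le5$. Its proof uses no gradient structure, and none is claimed for general $P$.

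\subsection{Outlook}
Two directions are not pursued here.
\begin{enumerate}
\item \emph{Other limits and nonlinearities:} We pass to the continuum only for \eqref{eq:nonlin}. Moreover, our assumptions exclude fast diffusion, where $P'(0)=\infty$.
\item \emph{Matrix diffusivities:} For $d\ge2$, one may allow a matrix-valued momentum in \eqref{eq:dst}, as in \cite{HT,BBV}. This gives a different distance, to which our results do not apply.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sct:metric} concerns the distance on $\R^d$. It explains where \eqref{eq:cond} comes from and proves Proposition \ref{prp:finite}. Section \ref{sct:discrete} sets up the discrete framework. Theorem \ref{thm:main} and Corollary \ref{cor:evi} are proven in Section \ref{sct:flows}, and Theorem \ref{thm:continuum} in Section \ref{sct:limit}.

\section{The diffusive transport metrics: an overview}\label{sct:metric}

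\subsection{Definition and first properties}
From now on, we abbreviate
\[
 q:=p-1,\qquad u^{[q]}:=|u|^q\operatorname{sign}u .
\]
Note that $q$ is not the conjugate exponent. For $r\ge0$ and $\omega\in\R$, Young's inequality gives
\begin{equation}\label{eq:young}
 \frac{|\omega|^p}{r^q}=\sup_{u\in\R}\big(p\,u^{[q]}\omega-q\,|u|^pr\big),
\end{equation}
and the supremum is attained when $\omega=ru$. For $r=0$, this defines the left-hand side to be $0$ if $\omega=0$, and $+\infty$ otherwise. The function \eqref{eq:young} is lower semi-continuous, convex, one-homogeneous and countably subadditive in $(r,\omega)$.

The infimum in \eqref{eq:dst} is taken over narrowly continuous curves of probability measures $\mu^s$ and Borel functions $w$, for which the integral in \eqref{eq:dst} (the \emph{action}) is finite and
\begin{equation}\label{eq:weak}
 \int\varphi\dd\mu^s-\int\varphi\dd\mu^0=\int_0^s\!\!\int\Delta\varphi\dd\nu^\tau\dd\tau,\qquad\nu^\tau:=w^\tau\mu^\tau,
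\end{equation}
for all $\varphi\in C_c^\infty(\R^d)$. By cut-off and mollification, \eqref{eq:weak} extends to $\varphi\in C^2_b(\R^d)$.

\subsection{A formal derivation of the condition}
This subsection serves only as motivation. Let $\rho$ be a smooth positive solution of \eqref{eq:pde}. If $\partial_t\omega=P'(\rho)\Delta\omega$, then $\Delta\omega$ solves the linearized equation. With $w=\omega/\rho$, integration by parts gives
\[
 -\ddt\int|w|^p\rho\dd x=p\int|w|^{p-2}\Big(q\rho P'|\nabla w|^2+\rho P''\,w\nabla\rho\cdot\nabla w+P''w^2|\nabla\rho|^2\Big)\dd x .
\]
The bracket is a quadratic form in $\nabla w$ and $w\nabla\rho$. It is non-negative exactly under \eqref{eq:cond}. On a graph, the gradients become increments of arbitrary size. The main point, Lemma \ref{lem:edge} below, is that this creates no further restriction on $P$.

\subsection{Curves of finite action}
We use the truncations $g_R(x)=x^2/(1+x^2/R^2)$. They increase to $x^2$ as $R\to\infty$, and satisfy $(g_R')^2\le4g_R$ and $|g_R''|\le2$.

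\begin{proof}[Proof of Proposition \ref{prp:finite}]
The lower bound is an Eulerian form of the usual moment estimate for martingales. We have $g_R^p\in C_b^2$ and $|(g_R^p)''|\le2p(2p-1)g_R^{q}$. Along a curve from $\mu^*$ to $\mu$, H\"older's inequality shows that $y(s)=\int g_R^p\dd\mu^s$ satisfies
\[
 |y'|\le2p(2p-1)\|w^s\|_{L^p(\mu^s)}\,y^{q/p},\qquad y(0)=0 .
\]
Hence $y(1)^{1/p}\le(4p-2)\dst_p(\mu^*,\mu)$, and we let $R\to\infty$. If the distance is finite, test \eqref{eq:weak} with $x\chi(x/R)$ for a smooth cut-off $\chi$. The second derivative of this function is $O(1/R)$, so $\mu$ is centered.

Conversely, let $\mu$ be centered with $\mathbf m<\infty$. Let $Y$ have law $\mu$, and let $U$ be uniform on $(0,1)$ and independent of $Y$. For $h\in[0,\infty]$, put $\theta_h=\min(1,hU)$, and let $\mu_h$ be the law of $\theta_hY$. Then $\mu_0=\mu^*$ and $\mu_\infty=\mu$. Write $\bar h=\min(1,h)$. For $\varphi\in C_b^2$ and $0<h<\infty$, we use $\E Y=0$ to obtain
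\begin{align*}
 \frac{\mathrm d}{\mathrm dh}\E\varphi(\theta_hY)
 &=\E\big[\mathbf 1_{hU<1}\,UY\big(\varphi'(hUY)-\varphi'(0)\big)\big]
 =\E\Big[\mathbf 1_{hU<1}\,UY^2\int_0^{hU}\varphi''(\sigma Y)\dd\sigma\Big]\\
 &=\int_0^{\bar h}\frac{\bar h^2-\sigma^2}{2h^2}\,\E\big[Y^2\varphi''(\sigma Y)\big]\dd\sigma
 =\E\big[Z_h\,\varphi''(\theta_hY)\big],\qquad Z_h:=\frac{\bar h^2-\theta_h^2}{2h}Y^2 .
\end{align*}
The last step holds because $\theta_h$ has density $1/h$ on $(0,\bar h)$, and $Z_h=0$ when $\theta_h=1$. Thus $\partial_h\mu_h=\partial_{xx}(w_h\mu_h)$ with $w_h(x)=\E[Z_h\mid\theta_hY=x]$. By Jensen's inequality,
\[
 \|w_h\|_{L^p(\mu_h)}\le\big(\E Z_h^p\big)^{1/p}\le b(h)\,\mathbf m^{1/p},\qquad b(h):=\tfrac12\min\big(h,h^{-1-1/p}\big).
\]
Since $\int_0^\infty b=\frac14+\frac p2$, reparametrization by $s=\int_0^hb\big/\int_0^\infty b$ gives the upper bound.
\end{proof}

\section{Discretization}\label{sct:discrete}

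\subsection{Difference operators}
Let $\ell^1$ carry the norm $\|f\|_1=\av{|f|}$, and let $\ell^1_+$ be its non-negative cone. Since $\inf\pi>0$, the space $\ell^1$ embeds into $\ell^\infty$. We write $e_z=\pi_z^{-1}\mathbf 1_{\{z\}}\in\Prob$. The operator $L$ has norm at most $2\bar Q$ on both spaces. For $f\in\ell^1$ and $g\in\ell^\infty$,
\begin{equation}\label{eq:ibp}
 \av{fLg}=\av{gLf}=-\frac12\sum_{x,y}\pi_xQ_{xy}(f_x-f_y)(g_x-g_y),
\end{equation}
and all sums converge absolutely. If $X$ is infinite and connected, then $L$ is injective on $\ell^1$ by the maximum principle, because elements of $\ell^1$ vanish at infinity.

\begin{lemma}\label{lem:positive}
Let $t\mapsto c_t\ge0$ be continuous in $\ell^\infty$. The linear equations $\dot\xi=L(c_t\xi)$ and $\dot v=c_tLv$ preserve non-negativity in $\ell^\infty$. On $\ell^1$, the first one conserves $\av\xi$ and does not increase $\|\xi\|_1$.
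\end{lemma}
\begin{proof}
On a bounded time interval, both generators become positive operators after adding $\bar Q\sup c$ times the identity. Conservation follows from \eqref{eq:ibp}. For the last claim, evolve the positive and negative parts of the initial datum separately.
\end{proof}

\subsection{The flows and their linearization}\label{sct:wellposed}
All three flows have the form $\dot\rho=LF(\rho)$, where $F:\ell^1\to\ell^1$ is $C^1$ and Lipschitz on bounded sets. Here $P$ is extended by $P(r)=P'(0)r$ for $r<0$. Apply Lemma \ref{lem:positive} with $c=A$, $c=K\ast|\rho|$, or $c=P(\rho)/\rho$; in the second case, first solve the equation with $K\ast|\rho|$ in place of $K\ast\rho$. It follows that solutions starting in $\ell^1_+$ stay there and conserve mass. They are therefore global, and $\sgrp^t\rho$ is $C^1$ in $(t,\rho)$ by the theory of ODEs in Banach spaces.

Equation \eqref{eq:nonlin} is also an ODE in $\ell^\infty$. The difference of two solutions satisfies $\dot\xi=L(c_t\xi)$, where $c_t\ge0$ is a difference quotient of $P$. So this flow preserves order and contracts the $\ell^1$-distance. Since constants are solutions, it also preserves upper and lower bounds.

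For $\rho\in\ell^1_+$ and $\omega\in\ell^1$, we write $\rho_t=\sgrp^t\rho$, and we let $\omega_t=M^t(\rho)\omega$ be the solution of
\begin{equation}\label{eq:linearized}
 \dot\omega_t=\mathrm DF(\rho_t)[L\omega_t],\qquad\omega_0=\omega .
\end{equation}
The operator $M^t(\rho)$ depends continuously on $(t,\rho)$. Since $L\omega_t$ solves the variational equation of the flow,
\begin{equation}\label{eq:intertwine}
 \mathrm D\sgrp^t(\rho)[L\omega]=L\,M^t(\rho)\omega .
\end{equation}

\subsection{Curves and their action}\label{sct:curves}
A \emph{curve} is a pair $(\rho^s,\omega^s)_{s\in[0,1]}$ with $\omega\in L^1(0,1;\ell^1)$ and $\rho^s=\rho^0+\int_0^sL\omega^\tau\dd\tau\in\ell^1_+$. Its action is $\int_0^1\act(\rho^s,\omega^s)\dd s$, where
\[
 \act(\rho,\omega):=\av*{|\omega|^p/\rho^q}.
\]
The infimum in \eqref{eq:ddst} runs over these curves. By Fatou's lemma, $\act$ is lower semi-continuous under pointwise convergence. By H\"older's inequality,
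\begin{equation}\label{eq:holder}
 \|\omega\|_1^p\le\av\rho^{q}\,\act(\rho,\omega).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $X=\delta\Z$, and let $\rho,\rho'\in\Prob$ satisfy $\rho'-\rho=LU$ with $U\in\ell^1$. If $\rho$ has finite second moment, then so does $\rho'$, and $\av{f(\rho'-\rho)}=\av{ULf}$ whenever $Lf$ is bounded.
\end{lemma}
\begin{proof}
For bounded $f$, the identity is \eqref{eq:ibp}. The choice $f=g_R$, for which $|Lg_R|\le2$, bounds the second moment of $\rho'$. If only $Lf$ is bounded, then $f$ grows at most quadratically, and its first differences grow at most linearly. For a smooth cut-off $\chi$, the functions $L(f\chi(\cdot/R))$ are therefore bounded uniformly in $R\ge1$. Dominated convergence concludes the proof.
\end{proof}

In particular, curves on $\delta\Z$ preserve the class of centered densities with finite second moment. On this class, $\dst_2$ is thus the distance of \cite{MRS}.

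\section{Semi-contractive flows in the discrete metrics}\label{sct:flows}

\subsection{Lipschitz constants and the action}
Part (a) of the next lemma is the Eulerian method of \cite{OW}. Parts (b) and (c) are converses, and they yield all lower bounds in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:criterion}
Let $t\ge0$ and $C<\infty$, and consider the inequality
\begin{equation}\label{eq:actionbound}
 \act(\rho_t,\omega_t)\le C^p\,\act(\rho,\omega).
\end{equation}
In (b) and (c), assume that $X$ is infinite and connected.
\begin{enumerate}
\item[(a)] If $(\rho^s,\omega^s)$ is a curve, then so is $(\sgrp^t\rho^s,M^t(\rho^s)\omega^s)$. Hence $\Lip_p(\sgrp^t)\le C$ if \eqref{eq:actionbound} holds for all $\rho\in\Prob$ and $\omega\in\ell^1$ with $\act(\rho,\omega)<\infty$.
\item[(b)] If $\Lip_p(\sgrp^t)\le C$, then \eqref{eq:actionbound} holds for all such $\rho$ and $\omega$.
\item[(c)] If $\gamma_p\le\gamma\in\R$, then for all $\rho\in\Prob$ and all finitely supported $w$,
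\begin{equation}\label{eq:hess}
 \hess(\rho,w):=\av*{p\,w^{[q]}\,\mathrm DF(\rho)[L(\rho w)]-q\,|w|^pLF(\rho)}\le p\gamma\av{\rho|w|^p}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from the chain rule and \eqref{eq:intertwine}.

(b) First let $\rho$ be positive and $\omega$ finitely supported. For small $\eps>0$, the curve $(\rho+s\eps L\omega,\eps\omega)$ has action $\eps^p(\act(\rho,\omega)+o(1))$. Hence there is a curve from $\rho_t$ to $\sgrp^t(\rho+\eps L\omega)$ with action at most $\eps^p(C^p\act(\rho,\omega)+o(1))$. Let $(\bar\rho^\eps,\eps\bar\omega^\eps)$ be its average over $s\in[0,1]$. By Jensen's inequality,
\[
 \act(\bar\rho^\eps,\bar\omega^\eps)\le C^p\act(\rho,\omega)+o(1).
\]
By \eqref{eq:holder}, $\|\bar\rho^\eps-\rho_t\|_1=O(\eps)$. Moreover, $\eps L\bar\omega^\eps=\sgrp^t(\rho+\eps L\omega)-\rho_t$. So \eqref{eq:intertwine} and the injectivity of $L$ give
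\[
 \bar\omega^\eps=\int_0^1M^t(\rho+s\eps L\omega)\,\omega\dd s\longrightarrow\omega_t .
\]
Lower semi-continuity yields \eqref{eq:actionbound}.

For general $(\rho,\omega)$, apply this to $(1-\eps)\rho+\eps\eta$ with a positive $\eta\in\Prob$, and to the restrictions of $\omega$ to finite sets exhausting $X$. For these pairs, $\act$ is at most $(1-\eps)^{-q}\act(\rho,\omega)$. We conclude by lower semi-continuity again.

(c) Let $\omega=\rho w$. By \eqref{eq:young} and (b),
\[
 \av*{p\,w^{[q]}\omega_t-q|w|^p\rho_t}\le\act(\rho_t,\omega_t)\le e^{p\gamma t}\av{\rho|w|^p},
\]
with equality at $t=0$. Differentiate the outer terms at $t=0$.
\end{proof}

\subsection{Linear diffusion}
For \eqref{eq:lin}, the function $\omega_t/A$ solves the same equation as $\rho_t$. This allows us to argue as in the classical data processing inequality for Markov kernels.

\begin{proof}[Proof of Theorem \ref{thm:main}, part \eqref{it:lin}]
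Equation \eqref{eq:linearized} reads $\dot\omega=A\,L\omega$, so $\omega_t=A\,\sgrp^t(\omega/A)$. By \eqref{eq:ibp}, $\av{f\,\sgrp^te_z}=(T^tf)_z$ for bounded $f$. If $\act(\rho,\omega)<\infty$, we can write $\omega=\rho w$, and then
\[
 (\rho_t,\omega_t)=\sum_z\pi_z\rho_z\Big(\sgrp^te_z,\ \frac{w_z}{A_z}A\,\sgrp^te_z\Big).
\]
Subadditivity of $\act$ gives
\[
 \act(\rho_t,\omega_t)\le\sum_z\pi_z\rho_z|w_z|^p\,\frac{T^t(A^p)_z}{A_z^p},
\]
with equality for $\rho=\omega=e_z$. The formula for $\Lip_p(\sgrp^t)$ now follows from Lemma \ref{lem:criterion}(a),(b). The uniform bound follows from $T^t(A^p)\le\sup A^p$.

If $\Gamma:=\Gamma_p(A)$ is finite, then $A\,L(A^p)\le\Gamma A^p$. Thus $\ddt T^t(A^p)\le\Gamma\,T^t(A^p)$, so $T^t(A^p)\le e^{\Gamma t}A^p$ and $\gamma_p\le\Gamma/p$. Conversely, if $T^t(A^p)\le e^{p\gamma t}A^p$ for all $t\ge0$, then differentiation at $t=0$ gives $\Gamma\le p\gamma$.
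\end{proof}

\subsection{Non-local diffusivity}
For positive $A$ and arbitrary $w$, we have at each site $x$ that
\begin{equation}\label{eq:pointwise}
\begin{split}
 \big(p\,wL(Aw^{[q]})-qA\,L|w|^p\big)_x
 &=\sum_yQ_{xy}\big(p\,w_y^{[q]}A_yw_x-q|w_y|^pA_x-A_x|w_x|^p\big)\\
 &\le|w_x|^p\sum_yQ_{xy}\Big(\frac{A_y^p}{A_x^q}-A_x\Big)=|w_x|^p\,\frac{L(A^p)_x}{A_x^q},
\end{split}
\end{equation}
by \eqref{eq:young}. Equality holds if $w=A$ at $x$ and at its neighbors. If $A=K\ast\rho$ with $\rho\in\Prob$, then subadditivity of \eqref{eq:young}, applied to each quotient $A_y^p/A_x^q$, gives
\begin{equation}\label{eq:jensen}
 \frac{L(A^p)}{A^q}\le\frac{L(K^p)}{K^q}\ast\rho\le\Gamma_p(K).
\end{equation}
For $p=2$, these two estimates correspond to those in \cite[Section 4]{MRS}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part \eqref{it:conv}]
For the upper bound, we may assume that $\Gamma:=\Gamma_p(K)$ and $\act(\rho,\omega)$ are finite. Let $\kappa=\|LK\|_\infty$ and $A=K\ast\rho_t$. Equation \eqref{eq:linearized} reads
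\[
 \dot\omega_t=A\,L\omega_t+\rho_t\,(LK)\ast\omega_t .
\]
For $\eps>0$, put $r=\rho_t+\eps e^{\kappa t}$, $w=\omega_t/r\in\ell^1$ and $y_\eps(t)=\act(r,\omega_t)$. Since $LA\le\kappa$, we have $\dot r\ge L(Ar)$. The function $y_\eps$ is $C^1$ because $r\ge\eps$. Using \eqref{eq:ibp}, \eqref{eq:pointwise} and \eqref{eq:jensen}, we find
\[
 \dot y_\eps=\av*{p\,w^{[q]}\dot\omega_t-q|w|^p\dot r}
 \le\av*{r\big(p\,wL(Aw^{[q]})-qA\,L|w|^p\big)}+pR_\eps\le\Gamma y_\eps+pR_\eps ,
\]
where
\[
 R_\eps:=\av*{\rho_tw^{[q]}\,(LK)\ast\omega_t},\qquad|R_\eps|\le\kappa\,\|\omega_t\|_1\,y_\eps^{q/p}.
\]
The norm $\|\omega_t\|_1$ is locally bounded in $t$, and $y_\eps(0)\le\act(\rho,\omega)$. Hence $y_\eps$ is locally bounded, uniformly in $\eps$. The same holds for its increasing limit $y(t)=\act(\rho_t,\omega_t)$. By \eqref{eq:holder}, $|R_\eps|\le\kappa y$. Moreover,
\begin{equation}\label{eq:gronwall}
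 e^{-\Gamma t}y(t)\le y(0)+p\limsup_{\eps\to0}\int_0^te^{-\Gamma\tau}R_\eps(\tau)\dd\tau .
\end{equation}
Gronwall's lemma gives $y(t)\le e^{(\Gamma+p\kappa)t}y(0)$, and Lemma \ref{lem:criterion}(a) applies.

Now let $p=2$, and assume that $\av{f\,K\ast f}\ge0$ for all $f\in\ell^1$. Since $y$ is finite, $\omega_t$ vanishes wherever $\rho_t$ does. So $\rho_tw\to\omega_t$ in $\ell^1$ as $\eps\to0$. With the forward difference quotients $\partial_i^\delta$, we obtain
\[
 R_\eps\to\av{\omega_t\,L(K\ast\omega_t)}=-\sum_{i=1}^d\av*{\partial^\delta_i\omega_t\;K\ast\partial^\delta_i\omega_t}\le0 .
\]
By dominated convergence, \eqref{eq:gronwall} gives $y(t)\le e^{\Gamma t}y(0)$.

For the lower bound, fix $z$ with $|z|_1\ge3\delta$. Let $\rho=(1-\eps)e_0+\eps e_z$ and $A=K\ast\rho$. Let $w=A$ at $z$ and at its neighbors, and $w=0$ elsewhere. Then $w$ vanishes at the origin and at its neighbors. By \eqref{eq:ibp} and the equality case of \eqref{eq:pointwise},
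\[
 \hess(\rho,w)=\eps A_z^p\Big(\frac{L(A^p)_z}{A_z^q}+p\eps\,(LK)_0\Big),\qquad\av{\rho|w|^p}=\eps A_z^p .
\]
Insert this in \eqref{eq:hess}, and note that $A\to K$ as $\eps\to0$.
\end{proof}

\subsection{Porous medium type equations}
For $a,b\ge0$ and $u,v\in\R$, define
\[
 E(a,u;b,v):=p\big(P'(a)u^{[q]}-P'(b)v^{[q]}\big)(au-bv)-q\big(|u|^p-|v|^p\big)\big(P(a)-P(b)\big).
\]
For $F(\rho)=P(\rho)$, bounded $\rho\ge0$ and $w\in\ell^1$, formula \eqref{eq:ibp} gives
\begin{equation}\label{eq:edgesum}
 \hess(\rho,w)=-\frac12\sum_{x,y}\pi_xQ_{xy}\,E(\rho_x,w_x;\rho_y,w_y).
\end{equation}
For $p=2$ and $P(r)=r^2$, the function $E$ is written as a sum of two squares in \cite{MRS}. The general case needs a different argument.

\begin{lemma}[Two-point inequality]\label{lem:edge}
If \eqref{eq:cond} holds, then $E(a,u;b,v)\ge0$ for all $a,b>0$ and $u,v\in\R$.
\end{lemma}
\begin{proof}
The function $E$ is symmetric in the pairs $(a,u)$ and $(b,v)$. It is continuous, even and $p$-homogeneous in $(u,v)$. So we may assume that $a\ge b$ and $u=1$. With $\alpha=P'(a)$, $\beta=P'(b)$ and $D=P(a)-P(b)$,
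\[
 E=p(\alpha-\beta v^{[q]})(a-bv)+q(|v|^p-1)D .
\]
Condition \eqref{eq:cond} says that $P'$ is non-decreasing and that $r^{-4q}P'(r)$ is non-increasing. Thus
\[
 \beta\le\alpha\le\beta(a/b)^{4q},\qquad0\le D\le\alpha(a-b).
\]
If $\beta=0$, then $E=0$. So let $\beta>0$. We shall use \eqref{eq:young} in the form
\begin{equation}\label{eq:young2}
 p(1-v^q)+q(v^p-1)\ge0\qquad\text{for }v\ge0 .
\end{equation}

\emph{Step 1: the case $v\le1$.} If $v\le0$, then $E\ge p\alpha a-qD\ge0$. If $0\le v\le1$, then $\alpha-\beta v^q\ge\alpha(1-v^q)$ and $a-bv\ge a-b$. Hence $E$ is at least $\alpha(a-b)$ times the left-hand side of \eqref{eq:young2}.

\emph{Step 2: for $v>1$, reduction to the critical power.} Write $\alpha=\beta g^{4q}$ and $a=b\lambda g$, where $g\ge1$ and $\lambda\ge1$. We have $P'(r)\ge\beta$ on $[b,b\lambda]$, and $P'(r)\ge\alpha(r/a)^{4q}=\beta\,(r/(b\lambda))^{4q}$ on $[b\lambda,a]$. Integration gives
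\[
 D\ge b\beta\,(\lambda-1+\lambda J),\qquad J:=\frac{g^{4q+1}-1}{4q+1}\ge g-1 .
\]
Therefore
\[
 \frac E{b\beta}\ge\Phi(\lambda):=p(g^{4q}-v^q)(\lambda g-v)+q(v^p-1)(\lambda-1+\lambda J).
\]
The function $\Phi$ is affine. By \eqref{eq:young2}, its slope satisfies
\[
 pg(g^{4q}-v^q)+q(v^p-1)(1+J)\ge g\big[p(1-v^q)+q(v^p-1)\big]\ge0 .
\]
It remains to show that $\Phi(1)=q(v^p-1)J-p(g^{4q}-v^q)(v-g)$ is non-negative.

\emph{Step 3: the critical power.} The claim is clear unless $g<v<g^4$. In that case, write $g=e^{2x}$ and $v=e^{2y}$ with $0<x<y<4x$. Let $S(z)=\sinh(z)/z$. Apply the identity $e^{2\xi}-e^{2\zeta}=2e^{\xi+\zeta}(\xi-\zeta)S(\xi-\zeta)$ to the four differences in $\Phi(1)$. Both products carry the same exponential factor, and
\[
 \frac{\Phi(1)}{4pq\,e^{(4q+1)x+py}}
 =xy\,S\big((4q+1)x\big)S(py)-(4x-y)(y-x)\,S\big(q(4x-y)\big)S(y-x).
\]
We compare the two terms factor by factor. The function $S$ is positive and increasing on $(0,\infty)$, and
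\[
 (4x-y)(y-x)=xy-(2x-y)^2\le xy,\qquad q(4x-y)\le(4q+1)x,\qquad y-x\le py .
\]
Hence $\Phi(1)\ge0$.
\end{proof}

The two halves of \eqref{eq:cond} are detected by $w=1$ and by $w=\rho^{-2}$. For $j\in\{0,2\}$, let
\begin{equation}\label{eq:G}
 G_j(r):=p\,\big(r^{-jq}P'\big)'\big(r^{1-j}\big)'-q\,\big(r^{-jp}\big)'P'=p\,r^{-jp-1}\big[(1-j)\,rP''+qj^2P'\big].
\end{equation}
Then \eqref{eq:cond} holds if and only if $G_0\ge0$ and $G_2\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:main}, part \eqref{it:nonlin}]
Assume \eqref{eq:cond}. We show that
\begin{equation}\label{eq:decay}
 \act(\rho_t,\omega_t)\le\act(\rho,\omega)\qquad\text{for all }\rho\in\ell^1_+,\ \omega\in\ell^1,\ t\ge0 .
\end{equation}
Let $r^\eps_t\ge\eps$ be the solution of \eqref{eq:nonlin} in $\ell^\infty$ with initial datum $\rho+\eps$. Let $\omega^\eps_t\in\ell^1$ solve $\dot\omega^\eps=P'(r^\eps)L\omega^\eps$ with initial datum $\omega$. By \eqref{eq:edgesum} and Lemma \ref{lem:edge},
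\[
 \ddt\act(r^\eps_t,\omega^\eps_t)=\hess\big(r^\eps_t,\omega^\eps_t/r^\eps_t\big)\le0 .
\]
Thus $\act(r^\eps_t,\omega^\eps_t)\le\act(\rho+\eps,\omega)\le\act(\rho,\omega)$. As $\eps\to0$, continuous dependence gives $r^\eps_t\to\rho_t$ in $\ell^\infty$ and $\omega^\eps_t\to\omega_t$ in $\ell^1$. Lower semi-continuity proves \eqref{eq:decay}, and Lemma \ref{lem:criterion}(a) gives contractivity.

Now assume that $G_j(b)<0$ for some $b>0$ and $j\in\{0,2\}$. By \eqref{eq:G},
\[
 \lim_{a\to b}\frac{E(a,a^{-j};b,b^{-j})}{(a-b)^2}=G_j(b).
\]
So we can fix $a>0$ with $E_*:=E(a,a^{-j};b,b^{-j})<0$. On a cube of $N^d$ sites in $\delta\Z^d$, let $(\rho,w)$ take the values $(a,a^{-j})$ and $(b,b^{-j})$ in a checkerboard pattern. Outside the cube, let $w=0$. Let $\rho=0$ there as well, except at one distant site that carries the remaining mass. This is possible when $(N\delta)^d\max(a,b)\le1$.

On the $dN^{d-1}(N-1)$ edges inside the cube, $E=E_*$. On the $2dN^{d-1}$ edges leaving it, $E$ is bounded independently of $N$ and $\delta$. On all other edges, $E=0$. For a large fixed $N$, we thus obtain from \eqref{eq:edgesum} that $\hess(\rho,w)=c_1\delta^{d-2}$, while $\av{\rho|w|^p}=c_2\delta^d$. The constants $c_1,c_2>0$ do not depend on $\delta$. The claim follows from \eqref{eq:hess}.
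\end{proof}

\subsection{The evolution variational inequality}
We use the deformation $s\mapsto\sgrp^{st}\rho^s$ of \cite{DS}, as does \cite{MRS}.

\begin{proof}[Proof of Corollary \ref{cor:evi}]
Write $F(\rho)=\rho\,B(\rho)$, where $B(\rho)$ is $A$, $K\ast\rho$ or $\rho$. In the situation of Lemma \ref{lem:moments}, the choices $f=V$ and $f=W\ast(\rho+\rho')$ show for the energies \eqref{eq:energies} that
\[
 \fnc(\rho')-\fnc(\rho)=-\tfrac12\av*{\big(B(\rho)+B(\rho')\big)U}.
\]
So $\fnc$ is absolutely continuous along curves starting from $\eta$, with derivative $-\av{B(\rho^s)\omega^s}$. Likewise, $\fnc(\sgrp^t\rho)\to\fnc(\rho)$ as $t\to0$.

Let $\eps>0$. Choose a curve from $\eta$ to $\rho$ with $\act(\rho^s,\omega^s)\le(\dst_2(\rho,\eta)+2\eps)^2$ for a.e.\ $s$. It is obtained from an almost optimal curve by taking a multiple of $\int_0^s(\eps+\sqrt\act)$ as the new parameter. By \eqref{eq:intertwine},
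\[
 \tilde\rho^s=\sgrp^{st}\rho^s,\qquad\tilde\omega^s=M^{st}(\rho^s)\omega^s+tF(\tilde\rho^s)
\]
is a curve from $\eta$ to $\sgrp^t\rho$. Expanding the square and using Lemma \ref{lem:criterion}(b), we get
\[
 \act(\tilde\rho^s,\tilde\omega^s)-2t\av{B(\tilde\rho^s)\tilde\omega^s}\le\act\big(\tilde\rho^s,\tilde\omega^s-tF(\tilde\rho^s)\big)\le e^{2\gamma st}\act(\rho^s,\omega^s).
\]
Integrate in $s$ and let $\eps\to0$:
\[
 \dst_2(\sgrp^t\rho,\eta)^2+2t\big(\fnc(\sgrp^t\rho)-\fnc(\eta)\big)\le\dst_2(\rho,\eta)^2\int_0^1e^{2\gamma st}\dd s .
\]
The last integral is $1+\gamma t+O(t^2)$, which proves the claim.
\end{proof}

\section{The continuum limit}\label{sct:limit}

\subsection{Convergence of the flows}
We rely on the uniqueness theorem of Brezis and Crandall \cite{BrC} in the following form. If $P$ is continuous and non-decreasing with $P(0)=0$, then \eqref{eq:pde} has at most one bounded distributional solution in $C([0,T];L^1(\R^d))$ with a given initial datum. We denote this solution by $\sgrp^t\rho$.

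Let $L_\delta$ be the Laplacian of $\delta\Z^d$, now applied to functions on $\R^d$. The arguments of Section \ref{sct:wellposed} show that $\dot\rho=L_\delta P(\rho)$ defines a flow $\sgrp^t_\delta$ on the non-negative functions in $L^1\cap L^\infty(\R^d)$. This flow preserves mass and upper bounds, and it contracts the $L^1$-distance. It acts as \eqref{eq:nonlin} on each translate of the lattice. We identify functions on $\delta\Z^d$ with step functions on the cells $z+[-\delta/2,\delta/2)^d$. The convergence of such schemes is well known, see e.g.\ \cite{DEJ}; a proof is included for completeness.

\begin{lemma}\label{lem:convergence}
Let $0\le\rho\in L^1\cap L^\infty(\R^d)$, and let $C$ be the maximum of $P'$ on $[0,\|\rho\|_\infty]$.
\begin{enumerate}
\item[(a)] The solution $\sgrp^t\rho$ exists, and $\sgrp^t_\delta\rho\to\sgrp^t\rho$ in $L^1$ as $\delta\to0$. In particular, $\sgrp^t$ preserves mass and upper bounds, and contracts the $L^1$-distance.
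\item[(b)] If $\rho$ is continuous and $P(\rho)$ is $\lambda$-Lipschitz, then $\|P(\sgrp^t\rho)-P(\rho)\|_\infty\le2\lambda\sqrt{Cdt}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $u_t=\sgrp^t_\delta\rho$. The flow commutes with translations, so $\|u_t(\cdot+h)-u_t\|_1\le\|\rho(\cdot+h)-\rho\|_1$. Moreover, for $\varphi\in C^2_b$,
\[
 \Big|\int\varphi\,(u_t-u_\tau)\dd x\Big|\le Cd\,\|\rho\|_1\|\mathrm D^2\varphi\|_\infty|t-\tau| .
\]
Taking $\varphi=1-\chi(\cdot/R)$ for a cut-off $\chi$ gives tightness. Taking for $\varphi$ the mollification of a bounded function, and using the translation estimate, gives equicontinuity in time with values in $L^1$. By the theorems of Kolmogorov--Riesz and Arzel\`a--Ascoli, the family is relatively compact in $C([0,T];L^1)$. Since $L_\delta\varphi\to\Delta\varphi$ uniformly for test functions, every limit point is a bounded distributional solution. Uniqueness gives convergence.

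(b) The function $v_t=P(u_t)$ solves $\dot v=c_tL_\delta v$ with $0\le c_t\le C$. Fix $x_0$ and $h>0$, and let
\[
 \psi(x)=\min\big\{\|v_0\|_\infty/\lambda,\ \sqrt{h^2+|x-x_0|^2}\big\}.
\]
Then $L_\delta\psi\le d/h$. The bounded functions $z^\pm=\lambda(\psi+Cdt/h)\pm(v_t-v_0(x_0))$ are non-negative at $t=0$ and satisfy $\dot z^\pm\ge c_tL_\delta z^\pm$. By Lemma \ref{lem:positive} and Duhamel's formula, they stay non-negative. Hence $|v_t(x_0)-v_0(x_0)|\le\lambda(h+Cdt/h)$. Optimize in $h$ and let $\delta\to0$.
\end{proof}

\subsection{Sufficiency of the condition}
We mollify a curve, place it on the lattice, apply \eqref{eq:decay}, and pass to the limit. The regularization and compactness arguments are modeled on \cite{DNS}.

\begin{proof}[Proof of Theorem \ref{thm:continuum}, sufficiency]
Assume \eqref{eq:cond}. Let $(\mu^s,\nu^s=w^s\mu^s)$ be a curve of finite action $\mathcal A$ between bounded probability densities $\rho$ and $\eta$. Put $\sigma=\int_0^1|\nu^s|\dd s$, which is a finite measure.

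For $\eps>0$, let $k$ be the probability density proportional to $\exp(-\sqrt{1+|x/\eps|^2})$. Then $|\nabla\log k|\le1/\eps$, and every derivative of $k$ is bounded in modulus by a multiple of $k$. Hence, for $\delta\le1$,
\[
 |L_\delta k-\Delta k|\le C_\eps\delta^2k,\qquad\sup_y\,\delta^d\sum_{z\in\delta\Z^d}k(z-y)\le e^{\sqrt d\,\delta/\eps}.
\]
We let $\eps\to0$, and choose $\delta=\delta(\eps)$ such that $\delta/\eps\to0$ and $C_\eps\delta^2\to0$. On $\delta\Z^d$, define
\[
 \omega^s=k\ast\nu^s,\qquad\rho^s=k\ast\big(\mu^0+C_\eps\delta^2\sigma\big)+\int_0^sL_\delta\omega^\tau\dd\tau ,
\]
where $\ast$ is now the convolution on $\R^d$. Testing \eqref{eq:weak} with translates of $k$ gives
\[
 k\ast\mu^s\le\rho^s\le k\ast\big(\mu^s+2C_\eps\delta^2\sigma\big).
\]
So $(\rho^s,\omega^s)$ is a curve in $\ell^1_+$. On each cell, $k\ast\mu^s$ varies at most by the factor $e^{\sqrt d\,\delta/\eps}$. Hence the step functions $\rho^0$ and $\rho^1$ converge in $L^1$ to $\rho$ and $\eta$. By H\"older's inequality, $|\omega^s|^p\le(k\ast\mu^s)^q\;k\ast(|w^s|^p\mu^s)$. So the action of this curve is at most $e^{\sqrt d\,\delta/\eps}\mathcal A$.

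Fix $t\ge0$. By Lemma \ref{lem:criterion}(a) and \eqref{eq:decay}, there is a lattice curve $(\tilde\rho^s,\tilde\omega^s)$ from $\sgrp^t_\delta\rho^0$ to $\sgrp^t_\delta\rho^1$ with action at most $\mathcal A+o(1)$. By $L^1$-contraction and Lemma \ref{lem:convergence}(a), its end points converge in $L^1$ to $\sgrp^t\rho$ and $\sgrp^t\eta$. For $\varphi\in C_b^2$,
\begin{equation}\label{eq:weakdelta}
 \int\varphi\,(\tilde\rho^{s}-\tilde\rho^{s'})\dd x=\int_{s'}^s\!\int L_\delta\varphi\;\tilde\omega^\tau\dd x\dd\tau .
\end{equation}
By \eqref{eq:holder}, this is $O(\|\mathrm D^2\varphi\|_\infty|s-s'|^{q/p})$, uniformly in $\eps$. As before, this gives tightness, and equicontinuity in $s$ for the narrow topology. Along a subsequence, $\tilde\rho^s$ therefore converges narrowly for every $s$, and the limits $\tilde\mu^s$ form a narrowly continuous curve of probability measures. We may also assume that $\tilde\omega^s\dd x\dd s$ converges vaguely to a finite measure $\tilde\nu$. By \eqref{eq:young},
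\[
 p\int\zeta^{[q]}\dd\tilde\nu-q\int_0^1\!\!\int|\zeta|^p\dd\tilde\mu^s\dd s\le\mathcal A\qquad\text{for all }\zeta\in C_c([0,1]\times\R^d).
\]
By $L^p$-duality, $\tilde\nu=\tilde w^s\tilde\mu^s\dd s$ with $\int_0^1\!\int|\tilde w^s|^p\dd\tilde\mu^s\dd s\le\mathcal A$. Finally, \eqref{eq:weakdelta} passes to the limit in the sense of distributions, and gives \eqref{eq:weak} by narrow continuity. Thus $\dst_p(\sgrp^t\rho,\sgrp^t\eta)^p\le\mathcal A$.
\end{proof}

\subsection{Necessity of the condition}
We adapt Lemma \ref{lem:criterion}(b),(c). Difference quotients are used, so that the flow need not be differentiable.

\begin{proof}[Proof of Theorem \ref{thm:continuum}, necessity]
Suppose that $\gamma_p\le\gamma<\infty$, but $G_j(b)<0$ for some $b>0$ and $j\in\{0,2\}$. Then $P'(b)>0$. Indeed, otherwise $b$ would minimize $P'$, so that $P''(b)=0$ and $G_j(b)=0$. Choose $\theta\in(0,b/2)$ such that $G_j<0$ and $P'>0$ on $[b-2\theta,b+2\theta]$.

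Fix a ball $B=B_R(0)$ with $2b|B|<1$. For $n\in\mathbb N$, choose a probability density $\rho\in C_c^\infty(\R^d)$ with $\rho=b+\theta\sin(nx_1)$ on $B$. Let $\chi=\exp(-1/(R^2-|x|^2))$ on $B$ and $\chi=0$ elsewhere. Put $w=\chi\rho^{-j}$ and $\omega=\rho w$. All positive powers of $w$ are smooth. We claim that
\begin{equation}\label{eq:hesscont}
 \hess:=\int\big(p\,w^qP'(\rho)\Delta\omega-q\,P(\rho)\Delta(w^p)\big)\dd x\le p\gamma\int\rho w^p\dd x .
\end{equation}
This suffices. The right-hand side is bounded in $n$, whereas integration by parts and \eqref{eq:G} give
\[
 \hess=-\int_B\chi^pG_j(\rho)|\nabla\rho|^2\dd x+O(n)\longrightarrow+\infty\qquad\text{as }n\to\infty .
\]

To prove \eqref{eq:hesscont}, fix $n$. For small $\eps>0$, the function $\rho+\eps\Delta\omega$ is a probability density. Let
\[
 \rho_t=\sgrp^t\rho,\qquad\rho_t^\eps=\sgrp^t(\rho+\eps\Delta\omega),\qquad\xi^\eps_t=\frac{\rho^\eps_t-\rho_t}\eps,\qquad c^\eps_t=\int_0^1P'(\rho_t+s\eps\xi^\eps_t)\dd s .
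\]
Then $\|\xi^\eps_t\|_1\le\|\Delta\omega\|_1$, and $c^\eps_t$ is uniformly bounded. By \eqref{eq:pde}, the function
\[
 \omega^\eps_t:=\omega+\int_0^tc^\eps_\tau\xi^\eps_\tau\dd\tau\in L^1(\R^d)
\]
satisfies $\Delta\omega^\eps_t=\xi^\eps_t$.

Fix $t>0$. The straight line from $\rho$ to $\rho+\eps\Delta\omega$ has action $\eps^p(\int\rho w^p+o(1))$. Hence there is a curve $(\mu^s,\nu^s)$ from $\rho_t$ to $\rho^\eps_t$ with action at most $\eps^p(e^{p\gamma t}\int\rho w^p+o(1))$. The finite measure $\int_0^1\nu^s\dd s-\eps\omega^\eps_t$ is harmonic, so it vanishes, as its Fourier transform shows. Moreover, \eqref{eq:weak} gives $\int w^p\dd\mu^s=\int w^p\rho_t\dd x+O(\eps)$, uniformly in $s$. Bounding the action from below by \eqref{eq:young} with $u=\eps w$, we obtain
\[
 \limsup_{\eps\to0}\int\big(p\,w^q\omega^\eps_t-q\,w^p\rho_t\big)\dd x\le e^{p\gamma t}\int\rho w^p\dd x .
\]
Equivalently,
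\begin{equation}\label{eq:quotient}
 \limsup_{\eps\to0}\frac1t\int_0^t\!\!\int\big(p\,w^qc^\eps_\tau\xi^\eps_\tau-q\,P(\rho_\tau)\Delta(w^p)\big)\dd x\dd\tau\le\frac{e^{p\gamma t}-1}t\int\rho w^p\dd x .
\end{equation}

Now let $(\tau,\eps)\to(0,0)$. By Lemma \ref{lem:convergence}(b), $P(\rho_\tau)$ and $P(\rho^\eps_\tau)$ converge to $P(\rho)$ in $L^\infty$. Since $P$ is monotone and $P'>0$ near $\rho(B)$, also $\rho_\tau$ and $\rho^\eps_\tau$ converge to $\rho$ in $L^\infty(B)$. Hence $c^\eps_\tau\to P'(\rho)$ in $L^\infty(B)$. Further, $\|\omega^\eps_\tau-\omega\|_1=O(\tau)$, so $\xi^\eps_\tau\to\Delta\omega$ in distributions. By the $L^1$-bound on $\xi^\eps_\tau$, this convergence also holds against $w^qP'(\rho)\in C_c(\R^d)$. Thus the inner integral in \eqref{eq:quotient} tends to $\hess$. Letting $t\to0$ in \eqref{eq:quotient} proves \eqref{eq:hesscont}.
\end{proof}

\end{document}
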